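\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=30truemm,bottom=30truemm,left=25truemm,right=25truemm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\s}{\sigma}
\newcommand{\bs}{\bar{\sigma}}
\newcommand{\su}{\sigma^{\rm u}}
\newcommand{\sd}{\sigma^{\rm d}}
\newcommand{\tk}{\tilde{\bf k}}
\newcommand{\ve}{\varepsilon}
\newcommand{\HH}{\mathcal{H}}

\title{Connection formula of GG systems via geometric series}
\author{Claude}
\date{Autonomous unpublished manuscript}

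\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Matsubara-Heo's connection formula for the $\Gamma$-series solutions of a GG system attached to two adjacent regular triangulations. We write each $\Gamma$-series as the convolution of a geometric series with a compactly supported measure obtained from Hankel's integral. The formula then follows from the two expansions of $1/(1-\zeta)$ and the residue theorem. The proof uses no Mellin-Barnes integral and no asymptotic estimate of the Gamma function.
\end{abstract}

\section{Introduction}

Gelfand, Kapranov and Zelevinsky discovered that hypergeometric series in several variables are organized by triangulations of a point configuration (\cite{GKZ89}, \cite{GKZ94}). Let $A=({\bf a}(1)|\cdots|{\bf a}(N))=(a_{ij})$ be an $n\times N$ integer matrix ($n<N$) whose columns generate $\Z^n$. We assume that $A$ is homogeneous, that is, some linear form $\phi$ takes the value $1$ on every column. The GG system of Gelfand and Graev (\cite{GG}) consists of the equations
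\begin{equation}
\Big(\sum_{j=1}^Na_{ij}z_j\frac{\partial}{\partial z_j}+c_i\Big)f(z;c)=0,\qquad
\frac{\partial f}{\partial z_j}(z;c)=f(z;c+{\bf a}(j))
\end{equation}
for $1\leq i\leq n$ and $1\leq j\leq N$. When $c\in\C^n$ is fixed, its solutions satisfy the GKZ system $M_A(c)$. Every regular triangulation $T$ of $A$ gives a basis of solutions made of $\Gamma$-series, which converge on a domain $U_T$. The connection problem asks how these bases are related by analytic continuation. The basic case is that of two triangulations adjacent in the secondary fan. They differ by a modification along a circuit.

Let us recall what is known. Saito and Takayama solved the problem for $\Delta_1\times\Delta_{n-1}$ by restricting to coordinate subspaces (\cite{ST}), and Beukers treated the configurations that have a basis of Mellin-Barnes integrals (\cite{Be16}). Borisov and Horja computed the continuation across a wall for integral parameters and identified it with a Fourier-Mukai transform (\cite{BH}). Related wall-crossing formulas are proved in \cite{CIJ}, \cite{AL} and \cite{Han}. For the GG system of an arbitrary homogeneous $A$, the connection formula is the main theorem of Matsubara-Heo's paper \cite[Theorem 3.4.1]{MH}.

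These wall-crossing results rest on the Mellin-Barnes method. One cuts a $\Gamma$-series into one-variable series in the direction of the circuit, represents each by an integral, and moves the contour. The delicate step is to add up the infinitely many integrals, whose parameters are unbounded. In \cite{BH}, convergence is handled by an appendix of estimates for products of Gamma functions. In \cite{MH}, it is handled by estimating a difference operator of infinite order with Erd\'elyi-Kober operators.

In this paper, we prove the theorem of \cite{MH} by an argument in which this step does not arise. We remove the Gamma factors before continuing, and restore them afterwards. There are two ingredients.
\begin{enumerate}
\item On a hyperplane $v_1+\dots+v_N=\text{const}$, the function $\prod_j\Gamma(1+v_j)^{-1}$ is the Laplace transform of a measure with compact support (Lemma \ref{lem:Hankel}). A single convolution therefore inserts the Gamma factors into all the terms of a series at once.
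\item Without the Gamma factors, the series is geometric in the direction of the circuit. Its sum has the form $P/(1-\zeta)$, and the residue theorem shows that $P$ cancels the poles lying in the way (Proposition \ref{prop:geom}).
\end{enumerate}
The expansions of $P/(1-\zeta)$ at $\zeta=0$ and $\zeta=\infty$ become, after convolution, the two sides of the connection formula. Beyond elementary complex analysis, we quote only Hankel's formula, the reflection formula, and the description of adjacent triangulations that is needed to state the theorem.

Both ingredients have precedents. In one variable, Golyshev and Mellit used the Paley-Wiener property of a product of reciprocal Gamma functions to study hypergeometric monodromy (\cite{GM}). Lemma \ref{lem:Hankel} is a relative of this property and of the Pochhammer cycle integral of \cite[\S6]{Be10}; what matters for us is the location of the support. Applying Hankel's integral to a geometric series is the classical way to represent the Mittag-Leffler function, and continuing a termwise product by a convolution is the idea of Hadamard's multiplication theorem. Expanding one geometric sum in opposite directions is familiar from Brion's formula (\cite{Br}). The periodic function whose residues we take is the trigonometric factor of the usual Mellin-Barnes integrand, as displayed in \cite[\S3]{Han} following \cite{BH}. The formulation of the theorem and the choice of the path are taken from \cite{MH}.

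In \S\ref{subsec:series} we recall $\Gamma$-series, and in \S\ref{subsec:Hankel} we construct the convolution. We describe modifications in \S\ref{subsec:mod} and continue the geometric series in \S\ref{subsec:geom}. The connection formula is Theorem \ref{thm:main} in \S\ref{subsec:conn}.

We use the following notation. Functions of $z$ live on the universal covering of $(\C^*)^N$, and we take $x=\log z\in\C^N$ as the coordinate. Thus $z^v=e^{v\cdot x}$, where the dot product is bilinear. For $v\in\C^N$, we put $\langle v\rangle=v_1+\dots+v_N$ and $\Gamma(1+v)=\prod_j\Gamma(1+v_j)$. For $\s\subset\{1,\dots,N\}$, we write $\bs$ for its complement and $A_\s$, $v_\s$ for the corresponding submatrix and subvector. We embed $\Z^\s$ in $\Z^N$ by adding zeros. A series of functions converges \emph{normally} if, on each compact set, the suprema of the absolute values of its terms have a finite sum.

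\section{Basic properties of $\Gamma$-series}

\subsection{Series solutions and regular triangulations}\label{subsec:series}

A set $\s$ of $n$ indices with $\det A_\s\neq0$ is called a \emph{simplex}. For $i\in\s$, let $p_{\s i}(c)$ be the $i$-th entry of $A_\s^{-1}c$. We call $c$ \emph{very generic} for $\s$ if $p_{\s i}(c+{\bf k})\notin\Z$ for all $i\in\s$ and ${\bf k}\in\Z^n$. This excludes a locally finite union of hyperplanes. For such $c$ and a partition $\s=\su\sqcup\sd$, the \emph{$\Gamma$-series} of \cite[\S2.1]{MH} is
\begin{equation}\label{eq:def}
\psi^{\su}_{\sd}(x;c)=\sum_{{\bf m}\in\Z_{\geq0}^{\bs}}\ \prod_{i\in\su}\Gamma(p_i)(e^{\pi\ii}z_i)^{-p_i}\prod_{i\in\sd}\frac{z_i^{-p_i}}{\Gamma(1-p_i)}\prod_{k\in\bs}\frac{z_k^{m_k}}{m_k!},
\end{equation}
where $p_i$ stands for $p_{\s i}(c+A_{\bs}{\bf m})$. For $\tk\in\Z^\s$, we put $\psi^{\su}_{\sd,\tk}(x;c)=\psi^{\su}_{\sd}(x+2\pi\ii\tk;c)$.

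It is convenient to index the terms by their exponents. We put
\[
V=\{v\in\C^N\mid Av=-c\},\qquad V_\s=\{v\in V\mid v_{\bs}\in\Z_{\geq0}^{\bs}\},\qquad
\kappa_J(v)=\prod_{j\in J}\frac{2\pi\ii}{e^{-2\pi\ii v_j}-1},
\]
where $J$ is any set of indices. By homogeneity, $\langle v\rangle=-\phi(c)$ on $V$. The reflection formula reads $\Gamma(-v_j)e^{\pi\ii v_j}=\kappa_{\{j\}}(v)/\Gamma(1+v_j)$. Substituting $v_i=-p_i$ and $v_{\bs}={\bf m}$ in (\ref{eq:def}), we get
\begin{equation}\label{eq:psi}
\psi^{\su}_{\sd}(x;c)=\sum_{v\in V_\s}\kappa_{\su}(v)\frac{e^{v\cdot x}}{\Gamma(1+v)}.
\end{equation}
For $k\in\bs$, let $b_{\s k}\in\Q^N$ be the vector in the kernel of $A$ whose $k$-th entry is $1$ and whose other entries in $\bs$ vanish. Then $V_\s$ is a translate of $\sum_{k\in\bs}\Z_{\geq0}b_{\s k}$.

\begin{lem}\label{lem:conv}
Let $c$ be very generic for $\s$, let $J\subset\s$ and $E\subset\bs$, and let $w\in V$ satisfy $w_{\bs}\in\Z^{\bs}$. Then the sum of $\kappa_J(v)e^{v\cdot x}$ over $v\in w+\sum_{k\in E}\Z_{\geq0}b_{\s k}$ converges normally on $\{x\mid\re(b_{\s k}\cdot x)<0\text{ for all }k\in E\}$.
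\end{lem}

\begin{proof}
No entry of $v_\s=-A_\s^{-1}(c+A_{\bs}v_{\bs})$ is an integer, so $\kappa_J(v)$ is finite. It takes only finitely many values, because $\kappa_J$ is $\Z^N$-periodic and the $b_{\s k}$ are rational. Hence the series is dominated by a product of geometric series.
\end{proof}

A weight $\omega\in\R^N$ defines a \emph{regular polyhedral subdivision} $S(\omega)$. A set $F$ of indices is one of its cells if there is ${\bf n}\in\R^n$ such that $\omega_k-{\bf n}\cdot{\bf a}(k)$ is zero for $k\in F$ and positive for $k\notin F$. We identify a subdivision $S$ with its set of maximal cells and put $C_S=\{\omega\mid S(\omega)=S\}$. The closures of these cones form the \emph{secondary fan}. If all maximal cells are simplices, $S$ is a \emph{regular triangulation}. When a simplex $\s$ lies in a cell $F$ of $S(\omega)$, we have $\omega\cdot b_{\s k}=\omega_k-{\bf n}\cdot{\bf a}(k)$. Therefore
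\begin{equation}\label{eq:weight}
\omega\cdot b_{\s k}=0\quad(k\in F\setminus\s),\qquad\omega\cdot b_{\s k}>0\quad(k\notin F).
\end{equation}

The basis attached to a regular triangulation $T$ in \cite{MH} consists of the series $\psi^{\su}_{\sd,\tk}$, where $\s$ runs over $T$, a partition is chosen for each $\s$, and $\tk$ runs over representatives of $\Z^\s/{}^tA_\s\Z^n$. We will not need to know that it is a basis.

\subsection{A compactly supported form of Hankel's integral}\label{subsec:Hankel}

Let $\pi/2<\alpha<\pi$. For $s\in\C$ and $\tau>0$, we put
\begin{equation}\label{eq:h}
h_\tau(s)=\frac1{2\pi\ii}\int_{\tau e^{-\ii\alpha}}^{\tau e^{\ii\alpha}}e^tt^{-s}\frac{dt}t,
\end{equation}
where we use the principal branch and any path in $\C\setminus(-\infty,0]$. Hankel's formula (\cite[\S12.22]{WW}), with the two rays turned to $\arg t=\pm\alpha$ by Cauchy's theorem, states that $h_\tau(s)\to1/\Gamma(1+s)$ as $\tau\to\infty$.

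\begin{lem}\label{lem:Hankel}
There are a compact set $K\subset\{y\in\C^N\mid|\im y_j|\leq\alpha\text{ for all }j\}$ and finite complex measures $\mu_\beta$ on $K$, depending holomorphically on $\beta\in\C$, such that
\begin{equation}
\frac1{\Gamma(1+v)}=\int_Ke^{-v\cdot y}\,d\mu_\beta(y)\qquad\text{for all }v\in\C^N\text{ with }\langle v\rangle=-\beta.
\end{equation}
\end{lem}

\begin{proof}
Put $\delta=-(\cos\alpha)/N>0$. Let $H$ be the arc which runs radially from $e^{-\ii\alpha}$ to $\delta e^{-\ii\alpha}$, then counterclockwise along $|t|=\delta$ to $\delta e^{\ii\alpha}$, and then radially to $e^{\ii\alpha}$. We have $\re t\leq\delta$ on $H$, and $\re t=-N\delta$ at both ends.

Let $\nu_0$ be the product measure $\prod_j\frac{dt_j}{2\pi\ii t_j}$ on $H^N$. For $1\leq j\leq N$, let $\nu_j$ be obtained from $\nu_0$ by replacing the $j$-th factor with the point masses $\pm\frac1{2\pi\ii}$ at $e^{\pm\ii\alpha}$. On the support of $\nu_j$, one coordinate is an end of $H$. Hence
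\begin{equation}\label{eq:decay}
\re\langle t\rangle\leq-N\delta+(N-1)\delta=-\delta\quad\text{on the support of }\nu_j\quad(1\leq j\leq N).
\end{equation}
Taking the path $\tau H$ in (\ref{eq:h}) gives the first formula below, and differentiating (\ref{eq:h}) in its limits gives the second:
\[
h_\tau(s)=\frac{\tau^{-s}}{2\pi\ii}\int_He^{\tau t}t^{-s}\frac{dt}t,\qquad
\frac{\partial h_\tau}{\partial\tau}(s)=\frac{\tau^{-s-1}}{2\pi\ii}\Big[e^{\tau t}t^{-s}\Big]_{t=e^{-\ii\alpha}}^{t=e^{\ii\alpha}}.
\]
If $\langle v\rangle=-\beta$, the product $G(\tau)=\prod_jh_\tau(v_j)$ therefore satisfies
\[
G(1)=\int t^{-v}e^{\langle t\rangle}d\nu_0(t),\qquad
G'(\tau)=\tau^{\beta-1}\sum_{j=1}^N\int t^{-v}e^{\tau\langle t\rangle}d\nu_j(t).
\]
By Hankel's formula, $1/\Gamma(1+v)=G(1)+\int_1^\infty G'(\tau)d\tau$. By (\ref{eq:decay}) and Fubini's theorem, this is the integral of $t^{-v}$ against the finite measure
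\[
e^{\langle t\rangle}\nu_0+\sum_{j=1}^N\Big(\int_1^\infty e^{\tau\langle t\rangle}\tau^{\beta-1}d\tau\Big)\nu_j.
\]
Its densities are continuous in $(t,\beta)$ and entire in $\beta$. We let $K$ and $\mu_\beta$ be the images of $H^N$ and of this measure under $y=\log t$.
\end{proof}

For a holomorphic function $g$ on an open set $D\subset\C^N$, we define
\begin{equation}
\HH g(x)=\int_Kg(x-y)\,d\mu_{\phi(c)}(y).
\end{equation}
Since $K$ is compact, the set $\{x\mid x-K\subset D\}$ is open and $\HH g$ is holomorphic on it. For the same reason, a series with exponents $v\in V$ which converges normally on $D$ can be integrated term by term:
\begin{equation}\label{eq:termwise}
\HH\Big(\sum_va_ve^{v\cdot x}\Big)=\sum_va_v\frac{e^{v\cdot x}}{\Gamma(1+v)}.
\end{equation}
The right-hand side converges normally on $\{x\mid x-K\subset D\}$.

In particular, (\ref{eq:psi}) and Lemma \ref{lem:conv} show that the $\Gamma$-series of every simplex $\s$ converge normally on
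\begin{equation}
U_\s=\{x\in\C^N\mid\re(b_{\s k}\cdot x)<\log R\text{ for all }k\in\bs\}
\end{equation}
for some $R>0$ independent of $c$. We fix any such $R$ and put $U_T=\bigcap_{\s\in T}U_\s$. By (\ref{eq:weight}), any $x\in\C^N$ and $\omega\in C_T$ satisfy $x-r\omega\in U_T$ for large $r$.

\section{Connection formula for adjacent triangulations}

\subsection{Modifications and the choice of arguments}\label{subsec:mod}

Let $T$ and $T'$ be \emph{adjacent} regular triangulations, which means that the closures of $C_T$ and $C_{T'}$ share a facet. We recall their standard description (\cite[Chapter 7, \S2]{GKZ94}). The relative interior of the facet is $C_Q$ for a subdivision $Q$. There is a circuit $Z$, that is, a minimal set of linearly dependent columns, such that each maximal cell of $Q$ is either a simplex or a set $I\supset Z$ of $n+1$ indices. The cells $I$ are called the \emph{corank $1$ configurations} of $Q$, and the set of simplices of $Q$ is denoted by $T_{irr}$. Let $u\in\Z^N$ be a primitive vector with $Au=0$ and support $Z$, and put $Z_\pm=\{j\mid\pm u_j>0\}$. For a suitable sign of $u$,
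\begin{equation}
T=T_{irr}\cup\bigcup_I\{I\setminus\{j\}\mid j\in Z_+\},\qquad
T'=T_{irr}\cup\bigcup_I\{I\setminus\{i\}\mid i\in Z_-\}.
\end{equation}
From now on, $c$ is very generic for all the simplices of $T\cup T'$.

For $j\in Z$ and $\s=I\setminus\{j\}$, the relation $Au=0$ gives
\begin{equation}\label{eq:bu}
b_{\s j}=u/u_j,\qquad p_{\s i}({\bf a}(j))=-u_i/u_j\quad(i\in\s).
\end{equation}
We put $I_{\geq0}=I\setminus Z_-$. Since $\langle u\rangle=0$ by homogeneity, we can define
\[
d=\sum_{j\in Z_+}u_j=-\sum_{i\in Z_-}u_i,\qquad
\theta(x)=\im(u\cdot x)-\pi d=\sum_{i\in Z_-}u_i\arg(e^{\pi\ii}z_i)+\sum_{j\in Z_+}u_j\arg z_j.
\]
For $j_0\in Z_+$, $\s=I\setminus\{j_0\}$ and $\tk\in\Z^\s$, the continuation will take place in the sector
\begin{equation}\label{eq:sector}
-2\pi u_{j_0}<\theta(x)+2\pi\,u\cdot\tk<0.
\end{equation}
By (\ref{eq:bu}), this is the sector of \cite[\S3.1]{MH}.

One choice of arguments can serve a whole basis. We repeat the short reason given in \cite[\S3.2]{MH}. By homogeneity, the vector $(1,\dots,1)\in\Z^\s$ lies in ${}^tA_\s\Z^n$, and adding it to $\tk$ lowers $u\cdot\tk$ by $u_{j_0}$. So every class in $\Z^\s/{}^tA_\s\Z^n$ has a representative with $-u_{j_0}<u\cdot\tk\leq0$. For these representatives, (\ref{eq:sector}) holds for all $I$ and $j_0$ as soon as $-2\pi<\theta(x)<0$.

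\subsection{Connection formula of a geometric series}\label{subsec:geom}

We fix a corank $1$ configuration $I$ of $Q$ and $j_0\in Z_+$, and we put $J=Z_-\cup\{j_0\}$. For $i\in J$, we put
\[
\s_i=I\setminus\{i\},\qquad
\Lambda_i=\{v\in V\mid v_i\in\Z,\ v_{\bar I}\in\Z_{\geq0}^{\bar I}\},\qquad
\rho_i(v)=\frac{\kappa_{J\setminus\{i\}}(v)}{u_i}.
\]
As $c$ is very generic for $\s_i$, a point of $\Lambda_i$ has no integral entry indexed by $\s_i$. Thus the sets $\Lambda_i$ are disjoint and $\rho_i$ is finite on $\Lambda_i$. Both $\Lambda_i$ and $\rho_i$ are invariant under translation by $u$.

We cut $\Lambda_i$ into the halves $\Lambda_i^+=\{v\in\Lambda_i\mid v_i\geq0\}$ and $\Lambda_i^-=\{v\in\Lambda_i\mid v_i<0\}$, and consider the series
\[
g_i^\pm(x)=\sum_{v\in\Lambda_i^\pm}\rho_i(v)e^{v\cdot x}.
\]
We have $\Lambda_i^+=V_{\s_i}$, while $1/\Gamma(1+v)$ vanishes on $\Lambda_i^-$. Therefore, wherever (\ref{eq:termwise}) applies, it gives
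\begin{equation}\label{eq:Hg}
\HH g_i^+=\frac1{u_i}\,\psi^{J\setminus\{i\}}_{I_{\geq0}\setminus\{j_0\}},\qquad\HH g_i^-=0.
\end{equation}

\begin{prop}\label{prop:geom}
On the open set
\[
D=\{x\mid\re(b_{\s_ik}\cdot x)<0\ \ (i\in J,\ k\in\bar I),\quad-2\pi u_{j_0}<\im(u\cdot x)<2\pi d\},
\]
there is a holomorphic function $g$ with the normally convergent expansions
\begin{equation}\label{eq:two}
g=
\begin{cases}
\ \ \,g_{j_0}^++\sum_{i\in Z_-}g_i^-&\text{where }\re(u\cdot x)<0,\\[1mm]
-g_{j_0}^--\sum_{i\in Z_-}g_i^+&\text{where }\re(u\cdot x)>0.
\end{cases}
\end{equation}
\end{prop}

\begin{proof}
As sets of representatives of $\Lambda_i$ modulo $\Z u$, we take
\[
B_{j_0}=\{v\in\Lambda_{j_0}\mid0\leq v_{j_0}<u_{j_0}\},\qquad
B_i=\{v\in\Lambda_i\mid u_i\leq v_i<0\}\quad(i\in Z_-).
\]
We define
\begin{equation}
P(x)=\sum_{i\in J}\sum_{v\in B_i}\rho_i(v)e^{v\cdot x},\qquad g(x)=\frac{P(x)}{1-e^{u\cdot x}}.
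\end{equation}
The set $B_i$ is the union of $|u_i|$ translates of $\sum_{k\in\bar I}\Z_{\geq0}b_{\s_ik}$. So $P$ converges normally on $D$ by Lemma \ref{lem:conv}. The factor $1/(1-e^{u\cdot x})$ equals $\sum_{l\geq0}e^{lu\cdot x}$ where $\re(u\cdot x)<0$, and $-\sum_{l<0}e^{lu\cdot x}$ where $\re(u\cdot x)>0$. The translates $B_i+lu$ with $l\geq0$ tile $\Lambda_{j_0}^+$ if $i=j_0$, and tile $\Lambda_i^-$ if $i\in Z_-$. Those with $l<0$ tile the other half. This proves (\ref{eq:two}).

It remains to show that $g$ has no pole in $D$. The zeros of $1-e^{u\cdot x}$ in $D$ are simple, and they lie on the hyperplanes
\[
u\cdot x=2\pi\ii\,q,\qquad q\in\Z,\quad-u_{j_0}<q<d.
\]
We fix $x\in D$ on such a hyperplane and prove that $P(x)=0$. For ${\bf m}\in\Z_{\geq0}^{\bar I}$, the set $L_{\bf m}=\{v\in V\mid v_{\bar I}={\bf m}\}$ is a line $w+\C u$. The meromorphic function
\[
f(s)=\kappa_J(w+su)\,e^{(w+su)\cdot x}=e^{w\cdot x}e^{2\pi\ii qs}\prod_{i\in J}\frac{2\pi\ii}{e^{-2\pi\ii(w_i+su_i)}-1}
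\]
has period $1$. It is $O(e^{-2\pi(u_{j_0}+q)|\im s|})$ as $\im s\to+\infty$, and $O(e^{-2\pi(d-q)|\im s|})$ as $\im s\to-\infty$. Hence it tends to zero at both ends of the cylinder $\C/\Z$, and its residues on the cylinder add up to zero. Its poles are the values of $s$ for which $v=w+su$ lies in some $\Lambda_i$. They are simple, with residue $-\rho_i(v)e^{v\cdot x}$. We conclude that
\[
\sum_{i\in J}\ \sum_{v\in B_i\cap L_{\bf m}}\rho_i(v)e^{v\cdot x}=0.
\]
Summing over ${\bf m}$, we obtain $P(x)=0$.
\end{proof}

\subsection{The path and the proof of the connection formula}\label{subsec:conn}

Let $\gamma_0$ be any path in the $x$-space $\C^N$ from a point of $U_T$ to a point of $U_{T'}$, and let $\omega_Q$ be any vector in $C_Q$. For $r\geq0$, we put
\begin{equation}
\gamma=\gamma_0-r\omega_Q.
\end{equation}
In other words, we keep $\arg z$ and add $r\omega_Q$ to $-\log|z|$. For $\s\in T\cup T'$, let $\hat\s$ be the maximal cell of $Q$ containing $\s$. By (\ref{eq:weight}) and (\ref{eq:bu}),
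\begin{equation}\label{eq:wall}
\omega_Q\cdot u=0,\qquad\omega_Q\cdot b_{\s k}>0\quad(\s\in T\cup T',\ k\notin\hat\s).
\end{equation}
So the translation maps each of $U_T$ and $U_{T'}$ into itself, and $\gamma$ again leads from $U_T$ to $U_{T'}$.

The path of \cite[\S3.4]{MH} is of this form. There $\gamma_0$ is a segment with constant imaginary part, on which (\ref{eq:sector}) holds for complete systems of representatives $\tk$. Such segments exist by \S\ref{subsec:mod}.

\begin{thm}\label{thm:main}
Let $T$ and $T'$ be adjacent regular triangulations, and let $\gamma_0$ and $\omega_Q$ be as above. There is $r_0$, independent of $c$, such that the following hold for $r\geq r_0$.
\begin{enumerate}
\item[{\rm(1)}] Let $I$ be a corank $1$ configuration of $Q$, let $j_0\in Z_+$ and $\s=I\setminus\{j_0\}$, and let $\tk\in\Z^\s$ be such that {\rm(\ref{eq:sector})} holds on $\gamma_0$. Then $\psi^{Z_-}_{I_{\geq0}\setminus\{j_0\},\tk}$ can be continued analytically along $\gamma$, and the result is given by
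\begin{equation}\label{eq:main}
\psi^{Z_-}_{I_{\geq0}\setminus\{j_0\},\tk}(x;c)\ \rightsquigarrow\
\sum_{i\in Z_-}\frac1{p_{\s i}({\bf a}(j_0))}\,
\psi^{(Z_-\setminus\{i\})\cup\{j_0\}}_{I_{\geq0}\setminus\{j_0\},(\tk_{\s\setminus\{i\}},0)}(x;c).
\end{equation}
Here the entry $0$ of $(\tk_{\s\setminus\{i\}},0)\in\Z^{I\setminus\{i\}}$ has the index $j_0$.
\item[{\rm(2)}] The $\Gamma$-series of the simplices in $T_{irr}$ are unchanged by continuation along $\gamma$.
\end{enumerate}
The continuations are meromorphic in $(x,c)$, with $c$ ranging over all of $\C^n$, and holomorphic where $c$ is very generic.
\end{thm}

\begin{proof}
\emph{Choice of $r_0$.} Each instance of (\ref{eq:sector}) confines $\theta(x)$ to an open interval with ends in $2\pi\Z$. Choose $\ve\in(0,\pi)$ smaller than the distance from the compact interval $\theta(\gamma_0)$ to the points of $2\pi\Z$ outside it. Then every instance that holds on $\gamma_0$ holds in the stronger form
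\begin{equation}\label{eq:margin}
-2\pi u_{j_0}+\pi d+\ve<\im\big(u\cdot(x+2\pi\ii\tk)\big)<\pi d-\ve.
\end{equation}
We take $K$ and $\HH$ from \S\ref{subsec:Hankel} with $\alpha=\frac\pi2+\frac\ve{2d}$. Since $\sum_j|u_j|=2d$, we have
\begin{equation}\label{eq:width}
|\im(u\cdot y)|\leq\pi d+\ve\qquad(y\in K).
\end{equation}
Let $M$ exceed $-\log R$ and all the values of $|u\cdot y|$ and $|b_{\s k}\cdot y|$ on $K$.

Take $\omega\in C_T$ and $\omega'\in C_{T'}$. By (\ref{eq:weight}) and (\ref{eq:bu}), we have $\omega\cdot u>0>\omega'\cdot u$. We prolong $\gamma_0$ by a long segment in the direction $-\omega$ at its initial point, and by one in the direction $-\omega'$ at its end point. This does not change the range of $\im x$. The two segments and their translates by $-r\omega_Q$ lie in $U_T$ and $U_{T'}$ respectively, where the series converge, so it suffices to treat the longer path. Thus we may assume that
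\begin{equation}\label{eq:ends}
\re(u\cdot x)<-M\ \text{ at the initial point},\qquad\re(u\cdot x)>M\ \text{ at the end point}.
\end{equation}
As $\omega_Q\cdot u=0$, both (\ref{eq:margin}) and (\ref{eq:ends}) pass from $\gamma_0$ to $\gamma$. By (\ref{eq:wall}), there is $r_0$ such that for $r\geq r_0$,
\begin{equation}\label{eq:deep}
\re(b_{\s k}\cdot x)<-M\qquad(x\in\gamma,\ \s\in T\cup T',\ k\notin\hat\s).
\end{equation}
None of these choices involves $c$.

\emph{Proof of} (2). If $\s\in T_{irr}$, then $\hat\s=\s$. By (\ref{eq:deep}), the whole of $\gamma$ lies in $U_\s$, where the series converge.

\emph{Proof of} (1). Let $D$ and $g$ be as in Proposition \ref{prop:geom}, and write $x'=x+2\pi\ii\tk$. By (\ref{eq:margin}), (\ref{eq:width}) and (\ref{eq:deep}), we have $x'-K\subset D$ for every $x\in\gamma$. Hence
\[
F(x)=u_{j_0}\,(\HH g)(x')
\]
is holomorphic in a neighbourhood of $\gamma$. By (\ref{eq:ends}), the first expansion in (\ref{eq:two}) is valid on $x'-K$ when $x$ is near the initial point, and the second when $x$ is near the end point. So (\ref{eq:Hg}) gives
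\[
F(x)=
\begin{cases}
\psi^{Z_-}_{I_{\geq0}\setminus\{j_0\}}(x';c)&\text{near the initial point},\\[1mm]
\displaystyle\sum_{i\in Z_-}\Big(-\frac{u_{j_0}}{u_i}\Big)\psi^{J\setminus\{i\}}_{I_{\geq0}\setminus\{j_0\}}(x';c)&\text{near the end point}.
\end{cases}
\]
By (\ref{eq:bu}), $-u_{j_0}/u_i=1/p_{\s i}({\bf a}(j_0))$. The $i$-th series contains only integral powers of $z_i$, so the $i$-th entry of $\tk$ can be dropped from it. This is (\ref{eq:main}).

\emph{Dependence on $c$.} We label the points $v\in\Lambda_i$ by the integral vector $v_{\bs_i}$. Then $v$ is the sum of a rational vector independent of $c$ and a linear function of $c$ independent of the label. Hence only finitely many different functions of $c$ occur as denominators $e^{-2\pi\ii v_j}-1$ in the $\rho_i(v)$. A suitable product $\Delta(c)$ of them clears all denominators. It is entire and does not vanish at very generic $c$. The function $\Delta P$ is holomorphic on $D\times\C^n$, and by continuity it vanishes where $e^{u\cdot x}=1$. So $\Delta g$ is holomorphic on $D\times\C^n$. Since $\mu_{\phi(c)}$ is holomorphic in $c$, the function $\Delta F$ is holomorphic near $\gamma\times\C^n$.
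\end{proof}

\begin{rem}
With $c$ as a variable, Theorem \ref{thm:main} is the connection formula of the GG system. At a fixed very generic $c$, it is the connection formula of the GKZ system $M_A(c)$. The sector (\ref{eq:sector}), which in \cite{MH} is the domain of convergence of a Mellin-Barnes integral, arises here from the strip $-2\pi u_{j_0}<\im(u\cdot x)<2\pi d$ in which $g$ has no pole. As $\alpha\to\pi/2$, the convolution narrows this strip by $\pi d$ on each side.
\end{rem}

\begin{exa}
Gauss's function corresponds to
$A=\left(\begin{smallmatrix}1&0&0&1\\0&1&0&1\\0&0&1&-1\end{smallmatrix}\right)$,
$u={}^t(-1,-1,1,1)$ and $j_0=4$. Put $\zeta=z^u$ and $\lambda_i=e^{2\pi\ii c_i}$. Each $B_i$ is a single point, and $P$ is a constant multiple of
\[
z_1^{-c_1}z_2^{-c_2}z_3^{-c_3}\Big\{(\lambda_2-\lambda_1)-\lambda_1(\lambda_2-1)\zeta^{1-c_1}+\lambda_2(\lambda_1-1)\zeta^{1-c_2}\Big\}.
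\]
One sees directly that it vanishes at $\log\zeta=0$ and $\log\zeta=2\pi\ii$. The sector for $\tk=0$ is $0<\arg\zeta<2\pi$. After removing a common factor, (\ref{eq:main}) becomes the classical formula
\[
\sum_{m\geq0}\frac{\Gamma(c_1+m)\Gamma(c_2+m)}{\Gamma(1-c_3+m)\,m!}\zeta^m\rightsquigarrow
(e^{-\pi\ii}\zeta)^{-c_1}\sum_{m\geq0}\frac{\Gamma(c_1+m)\Gamma(c_2-c_1-m)}{\Gamma(1-c_3-c_1-m)\,m!}\zeta^{-m}+(c_1\leftrightarrow c_2).
\]
\end{exa}

\begin{exa}
Take
$A=\left(\begin{smallmatrix}1&1&1&1&1\\0&1&2&0&0\\0&0&0&1&-1\end{smallmatrix}\right)$,
$T=\{245,234,235\}$ and $T'=\{124,125,234,235\}$. Then $I=1245$, $u={}^t(2,0,0,-1,-1)$ and $j_0=1$. The simplex $245$ has volume $2$. As representatives we take the vectors $\tk_l$ $(l=0,1)$ whose entry of index $4$ is $l$ and whose other entries vanish. On $V_{124}$ we have $v_4\in-c_3+\Z$. Hence, for $0<2\arg z_1-\arg z_4-\arg z_5<2\pi$,
\[
\psi^{45}_{2,\tk_l}\rightsquigarrow2\big(e^{-2\pi\ii lc_3}\psi^{14}_2+\psi^{15}_2\big),
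\]
and the series of $234$ and $235$ are unchanged. This agrees with the computation in \cite[\S3.4]{MH}.
\end{exa}

\begin{thebibliography}{GKZ94}

\bibitem[AL23]{AL} K. Aleshkin and C.-C. M. Liu, Higgs-Coulomb correspondence and wall-crossing in abelian GLSMs, arXiv:2301.01266.

\bibitem[Beu10]{Be10} F. Beukers, Algebraic A-hypergeometric functions, \emph{Invent. Math.} 180 (2010), arXiv:0812.1134.

\bibitem[Beu16]{Be16} F. Beukers, Monodromy of A-hypergeometric functions, \emph{J. Reine Angew. Math.} 718 (2016), arXiv:1101.0493.

\bibitem[BH06]{BH} L. A. Borisov and R. P. Horja, Mellin-Barnes integrals as Fourier-Mukai transforms, \emph{Adv. Math.} 207 (2006), arXiv:math/0510486.

\bibitem[Bri88]{Br} M. Brion, Points entiers dans les poly\`edres convexes, \emph{Ann. Sci. \'Ecole Norm. Sup.} (4) 21 (1988).

\bibitem[CIJ18]{CIJ} T. Coates, H. Iritani and Y. Jiang, The Crepant Transformation Conjecture for toric complete intersections, \emph{Adv. Math.} 329 (2018), arXiv:1410.0024.

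\bibitem[GG99]{GG} I. M. Gelfand and M. I. Graev, GG functions and their relations to general hypergeometric functions, \emph{Lett. Math. Phys.} 50 (1999).

\bibitem[GKZ89]{GKZ89} I. M. Gelfand, M. M. Kapranov and A. V. Zelevinsky, Hypergeometric functions and toral manifolds, \emph{Funct. Anal. Appl.} 23 (1989).

\bibitem[GKZ94]{GKZ94} I. M. Gelfand, M. M. Kapranov and A. V. Zelevinsky, \emph{Discriminants, Resultants, and Multidimensional Determinants}, Birkh\"auser, 1994.

\bibitem[GM14]{GM} V. Golyshev and A. Mellit, Gamma structures and Gauss's contiguity, \emph{J. Geom. Phys.} 78 (2014), arXiv:0902.2003.

\bibitem[Han25]{Han} Z. Han, Analytic continuation of better-behaved GKZ systems and Fourier-Mukai transforms, \emph{\'Epijournal G\'eom. Alg\'ebrique} 9 (2025), Article 11, arXiv:2305.12241.

\bibitem[MH20]{MH} S.-J. Matsubara-Heo, Global analysis of GG systems, arXiv:2010.03398.

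\bibitem[ST94]{ST} M. Saito and N. Takayama, Restrictions of $A$-hypergeometric systems and connection formulas of the $\Delta_1\times\Delta_{n-1}$-hypergeometric function, \emph{Internat. J. Math.} 5 (1994).

\bibitem[WW27]{WW} E. T. Whittaker and G. N. Watson, \emph{A Course of Modern Analysis}, 4th ed., Cambridge University Press, 1927.

\end{thebibliography}

\end{document}
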